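\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{The kernel of the polyanalytic Toeplitz quantization\\ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
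Fulsche and Hagger determined the kernels of the Toeplitz quantization and of the Berezin transform on the true polyanalytic Fock spaces by means of spectral synthesis. We prove both theorems with Fej\'er's theorem and linear algebra. On the $k$-th space, a triangular system of equations shows that each angular mode of the kernel has dimension at most $k-1$, and the zeros of a Laguerre polynomial supply $k-1$ independent elements. We also give a short proof of their description of the algebra $\Cc_1$ by localized and band-dominated operators.
\end{abstract}

\section{Introduction}

A Toeplitz operator on the Fock space of entire functions determines its bounded symbol, and a bounded operator on that space is determined by its Berezin transform. The Fock space is the first in a sequence of mutually orthogonal spaces $F^2_{(k)}$, known as true polyanalytic Fock spaces \cite{Vasilevski} or as Landau levels. For $k\geq2$ both uniqueness statements fail; see \cite{KLSW,LS}. The failure for symbols can also be seen from the reduction to the case $k=1$ in \cite{BPR,RV}, which applies a differential operator to the symbol.

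Fulsche and Hagger \cite{FH} found the two kernels exactly. Working in Werner's quantum harmonic analysis \cite{Werner}, they write both maps as convolutions and use the Fourier transform of tempered operators to see which characters and which Weyl operators are annihilated. The difficult step is to show that these generate the kernels. For this they invoke Herz's theorem that a circle is a set of spectral synthesis \cite{Herz}, a theorem on unions of sets of synthesis \cite{MP} and, for the Berezin transform, the equivalence of classical and quantum spectral synthesis \cite{FR}. We know of no other proof in the literature. The purpose of this paper is to replace all of these tools by a count of dimensions.

\subsection{Main results}

Let $L_q$ be the Laguerre polynomial of degree $q$, and put
\[
\Sigma_k:=\{\xi\in\C: L_{k-1}(|\xi|^2)=0\},\qquad e_\xi(z):=e^{z\bar\xi-\bar z\xi}.
\]
The main theorem is \cite[Theorem 3.4]{FH}, which is Theorem \ref{thm:toeplitz} below: the bounded symbols whose Toeplitz operator vanishes on $F^2_{(k)}$ form the weak$^*$ closure of
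\[
\spann\{e_\xi:\xi\in\Sigma_k\}.
\]
Its companion \cite[Theorem 3.5]{FH}, our Theorem \ref{thm:berezin}, describes the kernel of the Berezin transform in the same way, with the Weyl operators $W_\xi$ in place of the characters $e_\xi$.

The idea is as follows. By Fej\'er's theorem it is enough to treat symbols with $f(e^{i\theta}z)=e^{ij\theta}f(z)$. If the Toeplitz operator of such a symbol vanishes, then its first $k-1$ moments determine all the others. These symbols therefore form a space of dimension at most $k-1$. But $\Sigma_k$ consists of $k-1$ circles, and each circle contributes one dimension. For the Berezin transform we argue in the same way, using the lowest terms of the basis polynomials where we used the highest ones before.

Averaging over rotations is an old device in problems of synthesis \cite{Varopoulos}, and rotation invariant operators on $F^2_{(k)}$ were diagonalized in the complex Hermite basis in \cite{MT}. The formulas for the images of $e_\xi$ and $W_\xi$ are also known \cite{FH}, and we rederive them. Our contribution is the dimension count.

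The other principal result of Fulsche and Hagger, \cite[Theorem 4.12]{FH}, identifies four operator algebras on the full polyanalytic Fock spaces and extends work of Xia \cite{Xia} and Hagger \cite{Hagger21}. We give a short proof of it as Theorem \ref{thm:algebras}. No result of \cite{FH} is used in any of our proofs.

Section \ref{sec:circle} records the form of Fej\'er's theorem that we need. The two kernels are computed in Section \ref{sec:fock}, and the algebras are treated in Section \ref{sec:algebras}. Section \ref{sec:discussion} explains why spectral synthesis can be avoided. Throughout, $\Lc(H)$ denotes the bounded operators on $H$, and inner products are linear in the first entry. The weak$^*$ topologies of $L^\infty(\C)$ and $\Lc(H)$ come from $L^1(\C)$ and the trace class.

\section{Harmonic analysis on the circle}\label{sec:circle}

Let $X$ be a dual Banach space on which $\R/2\pi\Z$ acts by weak$^*$ continuous linear isometries $\rho_\theta$, with weak$^*$ continuous orbits. For a subspace $Y\subseteq X$, an element $x\in X$ and $j\in\Z$ we set
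\[
Y_j:=\{y\in Y:\rho_\theta y=e^{ij\theta}y\text{ for all }\theta\},\qquad
\Pi_jx:=\frac1{2\pi}\int_0^{2\pi}e^{-ij\theta}\rho_\theta x\dd\theta .
\]
The integral is a weak$^*$ limit of Riemann sums. Hence $\Pi_jY\subseteq Y_j$ whenever $Y$ is weak$^*$ closed and $\rho$-invariant.

\begin{lemma}\label{lem:fejer}
Let $Y\subseteq N$ be weak$^*$ closed, $\rho$-invariant subspaces of $X$, and let $q\in\N_0$. If $\dim N_j\leq q\leq\dim Y_j$ for all $j\in\Z$, then $Y=N$.
\end{lemma}

\begin{proof}
We have $N_j=Y_j$, so $\Pi_jx\in Y$ for all $x\in N$ and $j\in\Z$. Apply Fej\'er's theorem at $\theta=0$ to the continuous functions $\theta\mapsto(\rho_\theta x)(\varphi)$, with $\varphi$ in the predual. It shows that $\sum_{|j|<n}(1-\frac{|j|}{n})\Pi_jx\to x$ weak$^*$ as $n\to\infty$. Thus $x\in Y$.
\end{proof}

\section{Polyanalytic Fock spaces}\label{sec:fock}

Let $\mathrm{d}\mu(z)=\pi^{-1}e^{-|z|^2}\dd z$. The space $F^2_n$ consists of the smooth $u\in L^2(\C,\mu)$ with $\partial_{\bar z}^nu=0$, and $F^2_{(k)}:=F^2_k\ominus F^2_{k-1}$, where $F^2_0=\{0\}$. We write $P_n$ and $P_{(k)}$ for the orthogonal projections onto these spaces. The complex Hermite polynomials are
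\begin{equation}\label{eq:hermite}
h_{m,q}(z):=\sqrt{m!\,q!}\sum_{s=0}^{\min(m,q)}\frac{(-1)^sz^{m-s}\bar z^{q-s}}{s!\,(m-s)!\,(q-s)!},\qquad m,q\in\N_0.
\end{equation}
Their generating function is
\[
E_{a,b}(z):=e^{az+b\bar z-ab}=\sum_{m,q\geq0}\frac{a^mb^q}{\sqrt{m!\,q!}}\,h_{m,q}(z),\qquad a,b\in\C.
\]
Let $L^\alpha_q(t)=\sum_{s=0}^q\binom{q+\alpha}{q-s}\frac{(-t)^s}{s!}$ and $L_q=L_q^0$. We use three standard facts. For the first two see \cite{MT}; the third is the basic property of zeros of orthogonal polynomials \cite[Theorem 3.3.1]{Szego}.
\begin{itemize}
\item[(F1)] The $h_{m,q}$ form an orthonormal basis of $L^2(\C,\mu)$, and those with $q=k-1$ form one of $F^2_{(k)}$.
\item[(F2)] The reproducing kernel $K_z(w)$ is $L_{k-1}(|w-z|^2)e^{w\bar z}$ for $F^2_{(k)}$, and $L^1_{n-1}(|w-z|^2)e^{w\bar z}$ for $F^2_n$.
\item[(F3)] The polynomial $L_q$ has $q$ distinct positive zeros.
\end{itemize}
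The Weyl operators $W_\xi u(z):=e^{z\bar\xi-|\xi|^2/2}u(z-\xi)$ are unitary on $L^2(\C,\mu)$, with $W_\xi^*=W_{-\xi}$. Directly from the definitions,
\begin{equation}\label{eq:shift}
W_\xi E_{a,b}=e^{-a\xi-|\xi|^2/2}E_{a+\bar\xi,b},\qquad
e_\xi E_{a,b}=e^{-a\xi+b\bar\xi-|\xi|^2}E_{a+\bar\xi,b-\xi}.
\end{equation}
Comparing powers of $b$ in the first identity shows that $W_\xi$ preserves each $F^2_{(k)}$.

For the rest of this section we fix $k\geq1$ and write $q:=k-1$ and $h_m:=h_{m,q}$. By (F3), $\Sigma_k$ is the union of $q$ circles about the origin, with distinct radii $r_1,\dots,r_q>0$. The Toeplitz operator of $f\in L^\infty(\C)$ and the Berezin transform of $A\in\Lc(F^2_{(k)})$ are
\[
T_fu:=P_{(k)}(fu)\quad(u\in F^2_{(k)}),\qquad \widetilde A(z):=e^{-|z|^2}\ip{AK_z}{K_z}.
\]
The maps called $\Phi$ and $\Psi$ in \cite{FH} are $f\mapsto\pi T_f$ and $A\mapsto\widetilde A$, written there as convolutions. The character $e^{i\sigma(\xi,\cdot)}$ of \cite{FH} is our $e_{-\xi}$, and the sign is immaterial because $\Sigma_k=-\Sigma_k$.

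\begin{lemma}\label{lem:character}
On $F^2_{(k)}$ we have $T_{e_\xi}=\lambda_k(\xi)W_\xi$, where $\lambda_k(\xi):=e^{-|\xi|^2/2}L_{k-1}(|\xi|^2)$.
\end{lemma}

\begin{proof}
By (F1), $\ip{E_{a,b}}{E_{c,d}}=e^{a\bar c+b\bar d}$. With $G:=e^{a\bar c-a\xi+\bar c\bar\xi-|\xi|^2/2}$, the identities \eqref{eq:shift} give
\[
\ip{W_\xi E_{a,b}}{E_{c,d}}=Ge^{b\bar d},\qquad
\ip{e_\xi E_{a,b}}{E_{c,d}}=Ge^{-|\xi|^2/2}e^{b\bar d+b\bar\xi-\bar d\xi}.
\]
We compare the coefficients of $(b\bar d)^q$. In the last exponential this coefficient is
\[
\sum_{s=0}^q\frac{(-|\xi|^2)^s}{(q-s)!\,s!^2}=\frac{L_q(|\xi|^2)}{q!}.
\]
Hence the vectors $u_a:=\sum_m a^mh_m/\sqrt{m!}$ satisfy
\begin{equation}\label{eq:coherent}
\ip{W_\xi u_a}{u_c}=G,\qquad \ip{e_\xi u_a}{u_c}=\lambda_k(\xi)G.
\end{equation}
These vectors span a dense subspace of $F^2_{(k)}$, so the lemma follows.
\end{proof}

\begin{theorem}\label{thm:toeplitz}
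The kernel of $L^\infty(\C)\ni f\mapsto T_f\in\Lc(F^2_{(k)})$ is the weak$^*$ closure of $\spann\{e_\xi:\xi\in\Sigma_k\}$. In particular, this map is injective if and only if $k=1$.
\end{theorem}

\begin{proof}
Let $N$ be the kernel and $Y$ the weak$^*$ closed span, and put $\rho_\theta f(z):=f(e^{i\theta}z)$. A symbol $f$ lies in $N$ exactly when
\begin{equation}\label{eq:system}
\int_\C fh_m\overline{h_l}\dd\mu=0\qquad\text{for all }m,l\geq0.
\end{equation}
So $N$ is weak$^*$ closed. Both $N$ and $Y$ are $\rho$-invariant, since $\rho_\theta h_m=e^{i(m-q)\theta}h_m$ and $\rho_\theta e_\xi=e_{e^{-i\theta}\xi}$. Moreover, $Y\subseteq N$ by Lemma \ref{lem:character}. It remains to check the two inequalities in Lemma \ref{lem:fejer}.

\emph{We have $\dim Y_j\geq q$.} Up to a linear change of variable, the function
\[
\Pi_je_r=\frac1{2\pi}\int_0^{2\pi}e^{-ij\theta}e_{re^{-i\theta}}\dd\theta\qquad(r>0)
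\]
is the Fourier transform of a non-zero measure on the circle $|\xi|=r$. Non-zero measures on disjoint circles are linearly independent, and a finite measure is determined by its Fourier transform. Thus $\Pi_je_{r_1},\dots,\Pi_je_{r_q}\in Y_j$ are linearly independent.

\emph{We have $\dim N_j\leq q$.} Complex conjugation exchanges $N_j$ and $N_{-j}$, so we may assume $j\geq0$. For $f\in N_j$ consider the moments
\[
c_s(f):=\int_\C f(z)\,\bar z^j|z|^{2s}\dd\mu(z),\qquad s\geq0.
\]
It suffices to show that $f=0$ if $c_s(f)=0$ for all $s<q$. By \eqref{eq:hermite},
\[
h_m(z)\overline{h_{m+j}(z)}=\bar z^jp_m(|z|^2)
\]
for a polynomial $p_m$ of degree exactly $m+q$. Therefore \eqref{eq:system} with $l=m+j$ expresses $c_{m+q}(f)$ as a linear combination of the earlier moments. By induction, all $c_s(f)$ vanish. The integrals $\int fz^s\bar z^t\dd\mu$ with $t\neq s+j$ vanish as well, because $\mu$ is rotation invariant. So $f$ is orthogonal to all polynomials in $z$ and $\bar z$, and $f=0$ by (F1).
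\end{proof}

\begin{remark}
For $\xi\in\Sigma_k$, Lemma \ref{lem:character} shows that the symbol $e^{|\xi|^2/2}e_\xi$ gives the unitary operator $W_\xi$ on $F^2_{(1)}$ and the zero operator on $F^2_{(k)}$. This is the example with which Fulsche and Hagger answered \cite[Question 31]{Hagger23}.
\end{remark}

The same count applies to operators.

\begin{theorem}\label{thm:berezin}
The kernel of $\Lc(F^2_{(k)})\ni A\mapsto\widetilde A\in L^\infty(\C)$ is the weak$^*$ closure of $\spann\{W_\xi:\xi\in\Sigma_k\}$. In particular, this map is injective if and only if $k=1$.
\end{theorem}

\begin{proof}
Again let $N$ be the kernel and $Y$ the weak$^*$ closed span. Put $R_\theta u(z):=u(e^{i\theta}z)$ and $\rho_\theta A:=R_\theta AR_{-\theta}$. Then $\widetilde{\rho_\theta A}(z)=\widetilde A(e^{i\theta}z)$ and $\rho_\theta W_\xi=W_{e^{-i\theta}\xi}$. Hence both spaces are $\rho$-invariant, and both are weak$^*$ closed. By (F2),
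\[
\widetilde{W_\xi}(z)=e^{-|z|^2}(W_\xi K_z)(z)=\lambda_k(\xi)e_\xi(z),
\]
so $Y\subseteq N$. We check the inequalities in Lemma \ref{lem:fejer}.

\emph{We have $\dim Y_j\geq q$.} Consider the linear map that sends $A$ to the function $z\mapsto e^{-|z|^2}\ip{Au_{\bar z}}{u_{\bar z}}$; this is the generalized Berezin transform of \cite{Hagger23}. By \eqref{eq:coherent} it sends $W_\xi$ to $e^{-|\xi|^2/2}e_\xi$, and hence $\Pi_jW_r$ to $e^{-r^2/2}\Pi_je_r$. So $\Pi_jW_{r_1},\dots,\Pi_jW_{r_q}\in Y_j$ are linearly independent, because their images are.

\emph{We have $\dim N_j\leq q$.} Taking adjoints, we may assume $j\geq0$. Let $A\in N_j$. Since $R_\theta h_m=e^{i(m-q)\theta}h_m$, we have $Ah_m=a_mh_{m+j}$ for a bounded sequence $(a_m)$. It suffices to show that $A=0$ if $a_m=0$ for all $m<q$. In that case the expansion $K_z=\sum_m\overline{h_m(z)}h_m$ gives
\begin{equation}\label{eq:series}
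\sum_{m\geq q}a_mh_m(t)h_{m+j}(t)=0,\qquad 0<t<1.
\end{equation}
For $m\geq q$, formula \eqref{eq:hermite} shows that $h_m(t)/t^{m-q}$ has a non-zero limit as $t\to0$, and that
\[
|h_m(t)|\leq\frac{2^q\sqrt{m!}}{(m-q)!}\,t^{m-q}\leq Ct^{m-q},\qquad 0<t<1,
\]
with $C$ independent of $m$. Suppose that $a_m$ is the first non-zero coefficient. Divide \eqref{eq:series} by $t^{2(m-q)+j}$ and let $t\to0$. The $m$-th term has a non-zero limit, while the later terms add up to $O(t^2)$. This is a contradiction, so $A=0$.
\end{proof}

\section{Operator algebras}\label{sec:algebras}

We now work on $F^2_n$. In this section $K_z$ is the reproducing kernel of $F^2_n$, and $k_z:=n^{-1/2}e^{-|z|^2/2}K_z=W_zk_0$ is its normalization. We write $\alpha_z(A):=W_zAW_{-z}$, and $M_f$ for multiplication by $f$ on $L^2(\C,\mu)$.

\begin{definition}[{see \cite{FH,IMW,XZ}}]
Let $A\in\Lc(F^2_n)$.
\begin{itemize}
\item[(a)] $A\in\Cc_1(F^2_n)$ if $\|\alpha_z(A)-A\|\to0$ as $z\to0$.
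\item[(b)] $A$ is \emph{sufficiently localized}, $A\in\Ac_{sl}$, if $|\ip{Ak_x}{k_y}|\leq C(1+|x-y|)^{-\beta}$ for some $C>0$, some $\beta>2$ and all $x,y\in\C$.
\item[(c)] $A$ is \emph{weakly localized}, $A\in\Ac_{wl}$, if for $T=A$ and $T=A^*$ the quantity
\[
\sup_{x\in\C}\int_{|y-x|\geq R}|\ip{Tk_x}{k_y}|\dd y
\]
is finite for $R=0$ and tends to $0$ as $R\to\infty$.\footnote{In the arXiv version of \cite[Definition 4.2]{FH} the limit condition is misprinted as ``$<\infty$''. The condition stated here is that of \cite{IMW}, and it is the one used in the proofs of \cite{FH}.}
\item[(d)] An operator $B\in\Lc(L^2(\C,\mu))$ is a \emph{band operator} if there is $\omega\geq0$ such that $M_{1_{S'}}BM_{1_S}=0$ for all measurable sets $S,S'$ at distance greater than $\omega$. The norm closure of the band operators is $\BDO$. We write $A\in P_n\BDO P_n$ if $AP_n\in\BDO$.
\end{itemize}
\end{definition}

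The link between (a) and (d) is that, on $F^2_n$, a Weyl operator with small parameter is close in norm to a multiplication operator.

\begin{lemma}\label{lem:close}
We have $\|(W_\xi-M_{e_\xi})P_n\|\to0$ as $\xi\to0$.
\end{lemma}

\begin{proof}
For $u\in F^2_{(k)}$, Lemma \ref{lem:character} gives $\ip{e_\xi u}{W_\xi u}=\lambda_k(\xi)\|u\|^2$. Hence
\[
\|W_\xi u-e_\xi u\|^2=2(1-\lambda_k(\xi))\|u\|^2 .
\]
Now use $\lambda_k(\xi)\to1$ and $P_n=P_{(1)}+\dots+P_{(n)}$.
\end{proof}

The remaining ingredients are familiar. Step 1 below replaces the Gaussian integrals of \cite{FH} by an integration by parts, in the spirit of the almost diagonalization of pseudodifferential operators (cf.\ \cite{Groechenig}). Step 2 is the Schur test, used as in \cite{FH}. The continuity of band operators under conjugation by characters, which we verify in Step 3, is known from \cite[Theorem 2.1.6]{RRS} and \cite{FH25}.

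\begin{theorem}\label{thm:algebras}
For every $n\in\N$, with closures taken in the operator norm,
\[
\Cc_1(F^2_n)=\overline{\Ac_{sl}}=\overline{\Ac_{wl}}=P_n\BDO P_n.
\]
\end{theorem}

\begin{proof}
Since $\beta>2$, we have $\Ac_{sl}\subseteq\Ac_{wl}$. Three more inclusions are needed.

\emph{Step 1: $\Cc_1(F^2_n)\subseteq\overline{\Ac_{sl}}$.} Every $A\in\Cc_1(F^2_n)$ is a norm limit of operators $A_g:=\int g(z)\alpha_z(A)\dd z$, where $g$ runs through an approximate identity in $C_c^\infty(\C)$. The relation $W_{-z}W_x=e_x(z)W_xW_{-z}$ gives
\[
\ip{A_gk_x}{k_y}=\int_\C e_{x-y}(z)\varphi_{x,y}(z)\dd z,\qquad
\varphi_{x,y}(z):=g(z)\ip{W_{-y}AW_xk_{-z}}{k_{-z}}.
\]
The map $z\mapsto k_z\in L^2(\C,\mu)$ is smooth, because by (F2) each derivative of $k_z(w)$ in $z,\bar z$ is $O(e^{C|w|})$, locally uniformly in $z$. Since $\|W_{-y}AW_x\|=\|A\|$, each derivative of $\varphi_{x,y}$ is bounded uniformly in $x,y$, and it vanishes outside the support of $g$. Now $(1-\partial_z\partial_{\bar z})e_\xi=(1+|\xi|^2)e_\xi$, so integration by parts yields
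\[
(1+|x-y|^2)^2\,|\ip{A_gk_x}{k_y}|\leq\|(1-\partial_z\partial_{\bar z})^2\varphi_{x,y}\|_{L^1}\leq C_g\|A\|.
\]
Thus $A_g\in\Ac_{sl}$, with $\beta=4$.

\emph{Step 2: $\overline{\Ac_{wl}}\subseteq P_n\BDO P_n$.} Let $A\in\Ac_{wl}$. For $u\in L^2(\C,\mu)$ we have
\[
(AP_nu)(y)=\ip{u}{A^*K_y}=\int_\C\ip{AK_x}{K_y}u(x)\dd\mu(x).
\]
The unitary map $u\mapsto\pi^{-1/2}e^{-|\cdot|^2/2}u$ onto $L^2(\C)$ preserves multiplication operators, and it turns $AP_n$ into the integral operator with kernel $\frac n\pi\ip{Ak_x}{k_y}$. By the Schur test, the part of this kernel with $|x-y|\geq R$ defines an operator whose norm tends to $0$ as $R\to\infty$. The other part defines a band operator. So $AP_n\in\BDO$, and the inclusion follows because $\BDO$ is closed.

\emph{Step 3: $P_n\BDO P_n\subseteq\Cc_1(F^2_n)$.} We first show that
\begin{equation}\label{eq:modulation}
\lim_{\xi\to0}\|M_{e_\xi}BM_{e_\xi}^*-B\|=0\qquad\text{for all }B\in\BDO.
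\end{equation}
We may assume that $B$ is a band operator. Choose $s>\omega$, let $Q:=[0,s)+i[0,s)$, and put $\chi_\nu:=M_{1_{\nu+Q}}$ for $\nu\in s\Z+is\Z$. Then $B$ is the sum of the nine operators
\[
B_\gamma:=\sum_\nu\chi_{\nu+\gamma}B\chi_\nu,\qquad \operatorname{Re}\gamma,\ \operatorname{Im}\gamma\in\{0,\pm s\}.
\]
These sums converge strongly, because the $\chi_\nu$ are mutually orthogonal projections. The unitary operators $D_\xi:=\sum_\nu e_\xi(\nu)\chi_\nu$ satisfy, as $\xi\to0$,
\[
\|D_\xi-M_{e_\xi}\|=\sup_{z\in Q}|e_\xi(z)-1|\to0,\qquad
D_\xi BD_\xi^*=\sum_\gamma e_\xi(\gamma)B_\gamma\to B\quad\text{in norm}.
\]
This proves \eqref{eq:modulation}. Now let $B=AP_n\in\BDO$. Since $B=P_nBP_n$, we get
\[
\|\alpha_\xi(A)-A\|=\|W_\xi BW_\xi^*-B\|\leq2\|A\|\,\|(W_\xi-M_{e_\xi})P_n\|+\|M_{e_\xi}BM_{e_\xi}^*-B\|.
\]
The right-hand side tends to $0$ by Lemma \ref{lem:close} and \eqref{eq:modulation}.
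\end{proof}

\section{Discussion}\label{sec:discussion}

Spectral synthesis starts from the information that the Fourier transform of $f$ is supported in $\Sigma_k$, and it needs the boundedness of $f$ to exclude derivatives transversal to the circles. The equations \eqref{eq:system} exclude such derivatives by themselves, because the zeros of $L_{k-1}$ are simple. In our proof this appears as the agreement between the number of circles and the number of free moments.

Accordingly, the count makes no use of boundedness. With $X=L^2(\C,\mu)$ in Lemma \ref{lem:fejer}, the same proof shows that the solutions $f\in L^2(\C,\mu)$ of \eqref{eq:system} form the norm closure of $\spann\{e_\xi:\xi\in\Sigma_k\}$ in that space.

The proof also provides explicit approximants. By the generating function of the Bessel functions, $\Pi_je_r(te^{i\phi})=J_j(2rt)e^{ij\phi}$. The Fej\'er means of a bounded $f$ with $T_f=0$ are therefore finite linear combinations of these functions, with $r\in\{r_1,\dots,r_q\}$. They are bounded by $\|f\|_\infty$ and converge weak$^*$ to $f$.

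We have not treated the further results of \cite{FH} on correspondence theory, compactness and essential commutants, nor the injectivity of the Berezin transform on Toeplitz operators. The last of these involves the multiplier $\lambda_k^2$, whose zeros are double, and we do not claim that the count replaces spectral synthesis there.

\end{document}
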